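\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[A short proof of scattering with inverse square potential]{A short proof of radial scattering for the subcritical wave equation with inverse square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Shen and Zhao proved that radial solutions of the defocusing energy subcritical wave equation with an inverse square potential scatter to free waves when a weighted energy of the data is finite. We give a short elementary proof, including the endpoint weight. One multiplier identity shows that the energy concentrates near the light cone and that the potential energy decays. This decay is exactly strong enough to integrate the equation along outgoing rays. The proof needs no energy flux estimates, no finite speed of propagation and no theory of radiation fields.
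\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behaviour of radial solutions of
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_{tt}+\mathcal L_a u=-|u|^{p-1}u,\qquad (x,t)\in\R^d\times\R,\\
&(u,u_t)|_{t=0}=(u_0,u_1)\in\cH:=\dot H^1\times L^2(\R^d).
\end{aligned}\right.
\end{equation}
Here $\mathcal L_a$ is the Friedrichs extension of $-\Delta+a|x|^{-2}$, and throughout
\begin{equation}\label{range}
d\ge3,\qquad 1+\frac4{d-1}\le p<1+\frac4{d-2},\qquad a>-\frac{(d-2)^2}{4}.
\end{equation}
Thus $p$ runs from the conformal exponent up to, but not including, the energy critical one. The energy is
\[
E=\int_{\R^d}\Big(\frac12|u_t|^2+\frac12|\nabla u|^2+\frac a2\frac{|u|^2}{|x|^2}+\frac{|u|^{p+1}}{p+1}\Big)dx .
\]
By Hardy's inequality its quadratic part is comparable to $\|\vec u\|_{\cH}^2$, where $\vec u=(u,u_t)$. As in \cite{MSZ}, a \emph{solution} is a function with $\vec u\in C(\R;\cH)$ and $|u|^{p-1}u\in L^1_{\rm loc}(\R;L^2)$ that satisfies the Duhamel formula for \eqref{eq}. A \emph{free wave} is a solution of $v_{tt}-\Delta v=0$.

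\subsection{Background and motivations}

For $a=0$, scattering of data with finite conformal energy goes back to Ginibre and Velo \cite{GV}. Shen showed that a much weaker weight suffices for radial data, first for $d=3$ \cite{Shen3d} and then for $3\le d\le6$ with the endpoint weight $\kappa_0$ defined below \cite{Shenhd}. For $d=3$ only the inward part of the energy needs to decay \cite{Sheninward}. Li and Shen \cite{LiShen} treated a range of subconformal powers.

For $a\ne0$, Strichartz estimates are due to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. Miao, Murphy and Zheng \cite{MMZ} studied the energy critical equation. Miao, Shen and Zhao \cite{MSZ} extended the theorem of \cite{Shenhd} to \eqref{eq}. The main difficulty is an attractive potential, for which the energy and Morawetz densities are no longer positive. Recently Du and Liu \cite{DuLiu} proved radial scattering in the critical Sobolev space for $a\ge-(d-1)(d-3)/4$. That result does not contain the theorem of \cite{MSZ}, whose data need not belong to the critical space.

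\subsection{Main results}

We give a new proof of the following theorem.

\begin{theorem}\label{main}
Assume \eqref{range}, and put $\kappa_0=\frac{(d+2)-(d-2)p}{p+1}$. Let $u$ be a radial solution of \eqref{eq} such that, for some $\kappa\ge\kappa_0$,
\begin{equation}\label{weight}
\int_{\R^d}(1+|x|^\kappa)\big(|\nabla u_0|^2+|u_1|^2+|u_0|^{p+1}\big)dx<\infty .
\end{equation}
Then there are finite-energy free waves $v^\pm$ with
\[
\lim_{t\to\pm\infty}\|\vec u(t)-\vec v^{\,\pm}(t)\|_{\cH}=0 .
\]
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{MSZ}, where it is stated under the further conditions
\begin{equation}\label{extra}
3\le d\le6,\qquad a>-\frac{(d-2)^2}4+\Big(\frac{(d-2)p-d}{2p}\Big)^2 .
\end{equation}
They ensure that all finite-energy data give rise to a solution (Remark \ref{exist}). The scattering argument does not use them.
\end{remark}

Here is the proof in outline. Let $w=r^{(d-1)/2}u$ and $2\beta=1-\kappa_0$. We apply the multiplier
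\[
f(t+r)(\partial_t+\partial_r)+f(t-r)(\partial_t-\partial_r),\qquad f(s)=\min(|s|,2T),
\]
to $w$ on the strip $0\le t\le T$. This shows at once that the incoming energy tends to zero, that the outgoing energy concentrates in the shell $|r-t|\le t^{2\beta}$, and that $\int|u|^{p+1}dx=o(t^{-\kappa_0})$. The last bound and a radial Sobolev inequality give
\[
w_{tt}-w_{rr}=o(t^{-1-\beta})\qquad\text{uniformly in }r\ge t/2 .
\]
So $w_t-w_r$ converges along outgoing rays with error $o(t^{-\beta})$. On a shell of width $t^{2\beta}$ this error is $o(1)$ in $L^2$, and scattering follows.

The proof in \cite{MSZ} combines flux estimates on light cones, a modified Morawetz inequality, exterior decay obtained by truncating the data, both families of characteristics, and the radiation field theorem. Here one identity replaces the Morawetz inequality and the exterior analysis. The pointwise bound displayed above removes the flux estimates, which \cite{Shenhd,LiShen} use even for $a=0$. Only outgoing characteristics appear, and about free waves we need only that their energy is conserved.

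\begin{remark}[Sources of the ideas]
The passage to $w$, the integration along characteristics and the shell of width $t^{1-\kappa_0}$ are taken from \cite{Shen3d,Shenhd,MSZ}. The closest predecessor of Proposition \ref{decay} is \cite[Theorem 1.1]{LiShen}. It gives the analogous decay, including that of the potential energy, for $a=0$ and subconformal $p$, by a Morawetz identity and finite speed of propagation. That paper also bounds the exterior Hardy term by the potential energy, as we do in \eqref{young}. Inside the light cone our multiplier is the dilation multiplier of Morawetz \cite{Mor}. Weights depending on $t\pm r$ are standard in one dimension, and so is the step from potential energy decay to pointwise decay; see \cite{LYY,WY}. Lemma \ref{hardy} is a variant of \cite[Lemma 4.1]{MSZ}, the bounds \eqref{point} are known inequalities of Strauss type (see \cite[Lemma 2.1]{MSZ}), and Section \ref{sec:proof} is Cook's method \cite{Cook}. We prove all that we use from these sources.
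\end{remark}

\subsection{The structure of this paper}

Section \ref{sec:lemmas} collects elementary facts and rewrites the equation on the half-line. Section \ref{sec:mor} contains the multiplier estimate. Section \ref{sec:char} constructs the outgoing profile, and Section \ref{sec:proof} deduces Theorem \ref{main}.

We write $r=|x|$ and regard radial functions as functions of $r$. Constants implicit in $\lesssim$ and $\approx$ may depend on $d,p,a$ and $E$. Functions are real-valued; for complex-valued solutions, read products as real inner products. We set
\[
\lambda=\frac{(d-1)(d-3)}4,\quad \mu=a+\lambda,\quad m=\frac{(d-1)(p-1)}2,\quad \beta=\frac{m-1}{p+1},\quad \kappa_1=\frac{p+3-2m}{p-1}.
\]
Since $\kappa_0=\frac{p+3-2m}{p+1}$, the assumptions \eqref{range} give
\begin{equation}\label{exps}
\mu>-\tfrac14,\qquad m\ge2,\qquad 0<\beta<\tfrac12,\qquad \kappa_0=1-2\beta<\kappa_1 .
\end{equation}

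\section{Technical lemmas and well-posedness theory}\label{sec:lemmas}

\begin{lemma}[Hardy inequality]\label{hardy}
Let $\psi(r)=\int_0^r\psi'$ with $\psi'\in L^2(0,\infty)$. For every $T>0$,
\[
\frac T4\int_0^T\frac{\psi^2}{r^2}\,dr\le\int_0^T(T-r)(\psi')^2\,dr .
\]
\end{lemma}

\begin{proof}
Integrate the identity
\[
(T-r)(\psi')^2=(T-r)\Big(\psi'-\frac{\psi}{2r}\Big)^2+\frac{T+r}{4r^2}\psi^2+\Big(\frac{T-r}{2r}\psi^2\Big)'
\]
over $(\varepsilon,T)$. The boundary term vanishes as $\varepsilon\to0$, because $\psi(\varepsilon)^2\le\varepsilon\int_0^\varepsilon(\psi')^2$.
\end{proof}

Dividing by $T$ and letting $T\to\infty$ gives $\int_0^\infty\psi^2/r^2\le4\int_0^\infty(\psi')^2$. If $\varphi\in\dot H^1(\R^d)$ is radial, then $\psi=r^{(d-1)/2}\varphi$ is as in the lemma, and
\begin{equation}\label{conj}
\int_0^\infty(\varphi')^2r^{d-1}dr=\int_0^\infty\Big((\psi')^2+\lambda\frac{\psi^2}{r^2}\Big)dr\approx\int_0^\infty(\psi')^2dr .
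\end{equation}
For $\varphi\in C_c^\infty(\R^d\setminus\{0\})$ this is an integration by parts, and the general case follows by density.

\subsection{Local theory}

\begin{lemma}[Energy conservation]\label{energy}
If $u$ is a solution with $u_0\in L^{p+1}$, then $E$ is finite and constant in time.
\end{lemma}

\begin{proof}
The linear flow of $\partial_t^2+\mathcal L_a$ preserves the quadratic part of $E$. By the Duhamel formula, that part changes between times $0$ and $t$ by $-\int_0^t\int|u|^{p-1}u\,u_t\,dx\,dt'$, an absolutely convergent integral. For almost every $x$ the function $u(x,\cdot)$ is locally absolutely continuous, so $\int_0^t|u|^{p-1}u\,u_t\,dt'=(|u(x,t)|^{p+1}-|u_0(x)|^{p+1})/(p+1)$. Now integrate in $x$.
\end{proof}

\begin{remark}\label{exist}
We recall why solutions exist under \eqref{extra}, although the proof of Theorem \ref{main} does not depend on this. Let $1/q=((d-2)p-d)/(2p)$. Under \eqref{range} and \eqref{extra}, the Strichartz estimates of \cite{BPST} (see also \cite{MMZ}) give, on any time interval containing $0$,
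\[
\|\vec z\|_{L^\infty_t\cH}+\|z\|_{L^q_tL^{2p}_x}\le C\big(\|\vec z(0)\|_{\cH}+\|z_{tt}+\mathcal L_az\|_{L^1_tL^2_x}\big).
\]
Since $q>p$, a contraction in $L^q_tL^{2p}_x$ solves \eqref{eq} for a time that depends only on $\|(u_0,u_1)\|_{\cH}$. The proof of Lemma \ref{energy} applies on that interval, so finite-energy solutions extend to all times.
\end{remark}

\subsection{The equation on the half-line}

From now on $u$ is as in Theorem \ref{main}. The function $w=r^{(d-1)/2}u$ is continuous and locally $H^1$ on $\{r>0\}$. There it satisfies, in the sense of distributions,
\begin{equation}\label{1d}
w_{tt}-w_{rr}=-F,\qquad F=\mu\frac w{r^2}+\frac{|w|^{p-1}w}{r^m}.
\end{equation}
Define
\[
N=\frac{|w|^{p+1}}{(p+1)r^m}=\frac{r^{d-1}|u|^{p+1}}{p+1},\qquad V=\frac{\mu w^2}{2r^2}+N,\qquad e=\frac{w_t^2+w_r^2}2+V,
\]
and let $P(t)=\int_0^\infty N\,dr$. By \eqref{conj} and Lemma \ref{energy}, $\int_0^\infty e\,dr=E/|\mathbb S^{d-1}|$ for all $t$. Since $\mu>-1/4$, Hardy's inequality yields
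\begin{equation}\label{bound}
\int_0^\infty\Big(w_t^2+w_r^2+\frac{w^2}{r^2}+N\Big)dr\lesssim1\qquad(t\in\R).
\end{equation}

\begin{lemma}[Pointwise estimates]
We have
\begin{equation}\label{point}
|w|\lesssim r^{1/2},\qquad |w|^{p+3}\lesssim r^mP(t).
\end{equation}
Moreover, the function $\rho=\max(w^2/r^2-N,\,0)$ satisfies
\begin{equation}\label{young}
\rho\lesssim r^{-1-\kappa_1},\qquad V\ge\tfrac12(N-\rho).
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{point} follow from \eqref{bound} and the Cauchy--Schwarz inequality, applied to
\[
|w|\le\int_0^r|w_r|\,dr',\qquad |w|^{\frac{p+3}2}\le\frac{p+3}2\int_0^r|w|^{\frac{p+1}2}|w_r|\,dr' .
\]
The first bound in \eqref{young} is Young's inequality:
\[
\frac{w^2}{r^2}=\big((p+1)N\big)^{\frac2{p+1}}\big(r^{-1-\kappa_1}\big)^{\frac{p-1}{p+1}}\le N+Cr^{-1-\kappa_1}.
\]
Finally, $V\ge N-\frac12w^2/r^2\ge N-\frac12(N+\rho)$.
\end{proof}

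\section{A Morawetz estimate}\label{sec:mor}

Fix $T>0$ and let $f(s)=\min(|s|,2T)$. For $r>0$ and $0\le t\le T$ put
\[
A=\frac{f(t+r)+f(t-r)}2,\qquad B=\frac{f(t+r)-f(t-r)}2,\qquad Q(t)=\int_0^\infty(Ae+Bw_tw_r)\,dr .
\]
The weights are bounded and Lipschitz, and almost everywhere
\begin{equation}\label{AB}
A_t=B_r,\qquad A_r=B_t,\qquad |A-t|\le r,\qquad 0\le B\le r .
\end{equation}
For $r<t$ we have $A=t$ and $B=r$. For $r>t$ we have $-1\le B_r\le0$.

\begin{lemma}\label{identity}
With this notation,
\[
Q(T)=Q(0)-\int_0^T\!\!\int_0^\infty G\,dr\,dt,\qquad G=2\Big(\frac Br-B_r\Big)V+(m-2)\frac BrN .
\]
\end{lemma}

\begin{proof}
Multiplying \eqref{1d} by $w_t$ and by $w_r$ gives, as distributions on $\{r>0\}$,
\[
\partial_t\frac{w_t^2+w_r^2}2-\partial_r(w_tw_r)=-Fw_t,\qquad
\partial_t(w_tw_r)-\partial_r\frac{w_t^2+w_r^2}2=-Fw_r .
\]
To justify this, mollify \eqref{1d} in $(r,t)$ and pass to the limit, using $w_t,w_r,F\in L^2_{\rm loc}$. By the chain rule, $\partial_tV=Fw_t$ and $\partial_rV=Fw_r-(2V+(m-2)N)/r$. Hence
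\[
\partial_te=\partial_r(w_tw_r),\qquad \partial_t(w_tw_r)=\partial_r(e-2V)-\frac{2V+(m-2)N}r .
\]
Multiply these by $A-t$ and $B$ respectively and add. By \eqref{AB},
\[
\partial_t\big[(A-t)e+Bw_tw_r\big]=\partial_rJ-e-G,\qquad J=(A-t)w_tw_r+B(e-2V).
\]
The bracket is continuous in $t$ with values in $L^1_{\rm loc}(0,\infty)$. We may therefore integrate over $0\le t\le T$ against cutoffs $\chi_n\in C_c^\infty(0,\infty)$ with $0\le\chi_n\le1$, $\chi_n=1$ on $[1/n,n]$ and $|\chi_n'|\lesssim1/r$. By \eqref{bound} and \eqref{AB}, the functions $e$, $G$ and $J/r$ are integrable on the strip. In particular $\iint\chi_n'J\to0$, and in the limit
\[
Q(T)-T\int_0^\infty e(r,T)\,dr-Q(0)=-\int_0^T\!\!\int_0^\infty(e+G)\,dr\,dt .
\]
The two integrals of $e$ cancel by conservation of energy.
\end{proof}

\begin{proposition}\label{decay}
As $T\to+\infty$,
\[
\int_0^\infty\Big(T(w_t+w_r)^2+\min(|r-T|,T)\,(w_t-w_r)^2+TN\Big)\Big|_{t=T}\,dr=o(T^{2\beta}).
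\]
\end{proposition}

\begin{proof}
Let $D(t)=\int_t^\infty\rho(r,t)\,dr$. We bound $Q(T)$ from both sides.

\emph{Upper bound.} The factor $B/r-B_r$ vanishes for $r<t$ and lies in $[0,2]$ for $r>t$. Since $m\ge2$ and $2V\ge-\rho$, we get $G\ge0$ for $r<t$ and $G\ge-2\rho$ for $r>t$. So Lemma \ref{identity} gives
\begin{equation}\label{upper}
Q(T)\le Q(0)+2\int_0^TD(t)\,dt .
\end{equation}

\emph{Lower bound.} At time $T$ we have $Q(T)=K+\int_0^\infty AV\,dr$, where
\[
K=\frac14\int_0^\infty\Big(f(T+r)(w_t+w_r)^2+f(T-r)(w_t-w_r)^2\Big)dr .
\]
Since $f(T+r)\ge f(T-r)$, Lemma \ref{hardy} shows that
\[
K\ge\frac12\int_0^T(T-r)w_r^2\,dr\ge\frac14\int_0^T\frac{Tw^2}{2r^2}\,dr .
\]
For $r<T$ we have $AV=\mu Tw^2/(2r^2)+TN$. For $r>T$ we have $T\le A\le2T$, so $AV\ge\frac12TN-T\rho$ by \eqref{young}. Therefore, with $\theta=\min(1,1+4\mu)>0$,
\begin{equation}\label{lower}
Q(T)\ge\theta K+\tfrac12TP(T)-TD(T).
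\end{equation}

\emph{Conclusion.} As $f(T+r)\ge T$, the integral in the proposition is at most $4K+TP(T)$. By \eqref{upper} and \eqref{lower} it is enough to prove
\[
Q(0)+TD(T)+2\int_0^TD(t)\,dt=o(T^{1-\kappa_0}).
\]
By \eqref{bound} and \eqref{young}, $D(t)\lesssim\min(1,t^{-\kappa_1})$. Since $\kappa_0<\min(1,\kappa_1)$, this settles the two terms containing $D$. Next, $w_r=r^{(d-1)/2}u_r+\frac{d-1}{2r}w$ and $w^2/r^2\le N+\rho$, so
\[
|e(r,0)|\lesssim r^{d-1}\big(|\nabla u_0|^2+|u_1|^2+|u_0|^{p+1}\big)+\rho(r,0).
\]
Thus $r^{\kappa_0}e(r,0)$ is integrable, by \eqref{weight}, \eqref{bound} and \eqref{young}. The function $T^{\kappa_0-1}\min(r,2T)$ is at most $2r^{\kappa_0}$ and tends to zero for each $r$. By dominated convergence,
\[
T^{\kappa_0-1}Q(0)=\int_0^\infty T^{\kappa_0-1}\min(r,2T)\,e(r,0)\,dr\longrightarrow0. \qedhere
\]
\end{proof}

\section{Method of characteristic lines}\label{sec:char}

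\begin{proposition}\label{profile}
There is $g\in L^2(\R)$ such that
\[
\lim_{t\to+\infty}\int_0^\infty\Big(|w_t+w_r|^2+|w_t-w_r-g(r-t)|^2\Big)dr=0 .
\]
\end{proposition}

\begin{proof}
The integral of the first term tends to zero by Proposition \ref{decay}. That proposition also gives $P(t)=o(t^{-\kappa_0})$. By \eqref{point},
\[
|F|\lesssim r^{-3/2}+r^{-\frac{3m}{p+3}}P(t)^{\frac p{p+3}} .
\]
From $m=1+(p+1)\beta$ and $\kappa_0=1-2\beta$ we get $3m+p\kappa_0=(p+3)(1+\beta)$. Since $\beta<1/2$, it follows that
\begin{equation}\label{source}
\sup_{r\ge t/2}|F(r,t)|=o(t^{-1-\beta}).
\end{equation}

Put $h(s,t)=(w_t-w_r)(t+s,t)$ for $s>-t$, and $h(s,t)=0$ otherwise. By \eqref{bound}, $h(\cdot,t)$ is bounded in $L^2(\R)$. Equation \eqref{1d} says that, for $\tau>t>0$ and almost every $s>-t$,
\[
h(s,\tau)-h(s,t)=-\int_t^\tau F(t'+s,t')\,dt' .
\]
If $s>-t/2$, then $t'+s>t'/2$ throughout this integral, so \eqref{source} applies. Hence $h(\cdot,\tau)$ converges in $L^2_{\rm loc}(\R)$ to some $g\in L^2(\R)$, and
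\[
\|h(\cdot,t)-g\|_{L^\infty(-t/2,\infty)}=o(t^{-\beta}).
\]
Let $t$ be so large that $t^{2\beta}<t/2$. Then
\[
\int_\R|h-g|^2ds\le 2t^{2\beta}\cdot o(t^{-2\beta})+2\int_{|s|>t^{2\beta}}h^2\,ds+2\int_{|s|>t^{2\beta}}g^2\,ds .
\]
The first integral on the right is at most $t^{-2\beta}\int\min(|s|,t)\,h^2ds$, which tends to zero by Proposition \ref{decay}. The second tends to zero because $g\in L^2$ and $\beta>0$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:proof}

Let $S(t)$ be the free wave group, which is unitary on $\cH$. For $\phi\in C_c^\infty(\R)$ and large $t$, put $z(x,t)=r^{-(d-1)/2}\phi(r-t)$. This function is smooth, and
\[
z_{tt}-\Delta z=\lambda r^{-2}z,\qquad \|r^{-2}z(t)\|_{L^2(\R^d)}=O(t^{-2}).
\]
By the Duhamel formula, $S(-t)\vec z(t)$ converges in $\cH$ as $t\to+\infty$. On the other hand, \eqref{conj} gives
\[
\|\vec u(t)-\vec z(t)\|_{\cH}^2\approx\int_0^\infty\Big(|w_t+w_r|^2+|w_t-w_r+2\phi'(r-t)|^2\Big)dr ,
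\]
and by Proposition \ref{profile} the right side tends to $\|g+2\phi'\|_{L^2(\R)}^2$. Consequently
\[
\limsup_{t,\tau\to+\infty}\|S(-t)\vec u(t)-S(-\tau)\vec u(\tau)\|_{\cH}\lesssim\|g+2\phi'\|_{L^2(\R)},
\]
with a constant independent of $\phi$. Derivatives of test functions are dense in $L^2(\R)$, since a function orthogonal to all of them is constant and hence zero. So the left side vanishes, and $S(-t)\vec u(t)$ has a limit in $\cH$. The free wave $v^+$ with this limit as initial data satisfies $\|\vec u(t)-\vec v^{\,+}(t)\|_{\cH}\to0$. Applying the result to $u(x,-t)$ gives $v^-$. \qed

\end{document}
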